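\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\sfG}{\mathsf{G}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\frso}{\mathfrak{so}}
\newcommand{\IH}{I\!H}
\newcommand{\bfIH}{\mathbf{IH}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tr}{\mathrm{tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
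\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title[Andr\'e motives of singular symplectic varieties]{Parallel transport and Andr\'e motives of singular symplectic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Soldatenkov proved that abelianity of the Andr\'e motive is a deformation invariant of projective hyperk\"ahler manifolds. We extend this theorem to the intersection motives of symplectic varieties with arbitrary singularities, irreducible or not, and of their quasi-\'etale quotients, provided that the irreducible factors have $b_2\geq 4$. For primitive symplectic varieties we also treat the ordinary cohomology, the smooth locus and the functorial resolution. In all these cases parallel transport commutes with the part of the motivic Galois group that acts trivially on abelian motives. As an application, all projective locally trivial deformations of the singular moduli spaces of sheaves on K3 and abelian surfaces, for Mukai vectors of positive square and generic polarizations, have abelian intersection motives.
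\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the behaviour of Andr\'e motives of singular symplectic varieties under deformation. A \emph{symplectic variety} is a normal compact K\"ahler variety $X$ whose smooth locus $X^\reg$ carries a holomorphic symplectic form that extends holomorphically to a resolution. It is \emph{primitive} if $H^1(X,\OO_X)=0$ and this form spans $H^0(X^\reg,\Omega^2)$. We generalize the deformation theorems of \cite{S1} and \cite{S2}, which concern hyperk\"ahler manifolds and irreducible hyperk\"ahler orbifolds.

\subsection{Andr\'e motives and symplectic varieties}
An Andr\'e motive \cite{A1} is \emph{abelian} if it belongs to the Tannakian category generated by abelian varieties. Andr\'e proved in \cite{A2} that the degree two motive of a projective hyperk\"ahler manifold with $b_2\geq4$ is abelian. For the whole motive, Soldatenkov \cite{S1} showed that abelianity depends only on the deformation class, and he later extended this to orbifolds \cite{S2}. Floccari, Fu and Zhang \cite{FFZ} measured the possible failure of abelianity of a hyperk\"ahler manifold by a defect group, and proved that this group is a deformation invariant.

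These deformation theorems rest on the Lie algebra of Looijenga--Lunts and Verbitsky \cite{LL}, \cite{Ve}, which produces the Kuga--Satake embedding of \cite{KSV}. That Lie algebra was constructed with the help of a hyperk\"ahler metric. It has been extended to intersection cohomology for varieties that have a symplectic resolution \cite{FSY} or isolated singularities \cite{Ti}.

We use the Poisson bracket instead. We show that the derivative of the period map of a resolution of $X$ becomes a commutator with a Lefschetz operator after passing to the graded pieces of the perverse filtration (Proposition \ref{prop_comm}). For smooth $X$ this is a familiar relation in the Lie algebra just mentioned. A trace argument then shows that the second cohomology accounts for all the variation of the Hodge structure. Neither a hyperk\"ahler metric nor the global Torelli theorem is needed. For an earlier use of Hodge modules in place of the metric, in the setting of Lagrangian fibrations, see \cite{Sch}.

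We say that a normal compact K\"ahler variety is \emph{of symplectic type} if it has a finite cover, \'etale in codimension one, of the form
\begin{equation}\label{eqn_cover}
T\times Z_1\times\dots\times Z_r,
\end{equation}
where $T$ is a complex torus and the $Z_i$ are primitive symplectic varieties with $b_2(Z_i)\geq4$. By the decomposition theorem \cite[Theorem A]{BGL}, every symplectic variety has such a cover, except possibly for the condition on $b_2(Z_i)$. Two varieties of symplectic type are \emph{deformation equivalent} if they are fibres of a locally trivial family of such varieties over a connected complex space. Here a proper morphism is \emph{locally trivial} if, locally on the source, it is the projection from a product. The other fibres need not be projective.

For projective $X$, the intersection cohomology $\IH^k(X)$ is the realization of an Andr\'e motive $\bfIH^k(X)$, constructed in \cite{dCM}. Let $\sfP$ be the subgroup of the motivic Galois group over $\bbC$ that acts trivially on all abelian motives, and let $\tilde X$ be the functorial resolution of $X$.

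\begin{thm}\label{thm_main}
Let $X_1$ and $X_2$ be deformation equivalent projective varieties of symplectic type.
\begin{enumerate}
\item The parallel transport $\IH^k(X_1)\to\IH^k(X_2)$ along any path commutes with $\sfP$. In particular, $\bfIH^k(X_1)$ is abelian if and only if $\bfIH^k(X_2)$ is abelian.
\item If the family consists of primitive symplectic varieties with $b_2\geq4$, then the same holds for each of the motives
$$\gr^W_wH^k(X_i),\qquad \gr^W_wH^k(X_i^\reg),\qquad H^k(\tilde X_i).$$
\end{enumerate}
\end{thm}

We prove this in section \ref{sec_thm}. The formulation in terms of $\sfP$ is modelled on the defect group of \cite{FFZ}. The bound $b_2\geq4$ is also assumed in \cite{S2} and \cite{FFZ}. It is implicit in \cite{S1}, where the last step of the proof uses a class of negative square.

The principal examples are the moduli spaces $M_v$ of semistable sheaves with a non-primitive Mukai vector. In general they have no symplectic resolution and are not orbifolds \cite{KLS}, \cite{BL}.

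\begin{cor}\label{cor_moduli}
Let $\Sigma$ be a projective K3 or abelian surface. Let $v=kw$ be a Mukai vector with $k\geq2$, $w$ primitive and $w^2>0$, and form $M_v$ with a $v$-generic polarization. Then every projective variety deformation equivalent to $M_v$ has abelian intersection motive in all degrees.
\end{cor}
\begin{proof}
Proposition \ref{prop_moduli} gives one member of the deformation class with this property, and Theorem \ref{thm_main} gives the others.
\end{proof}

Note that a very general polarized deformation of $M_v$ is no longer a moduli space of sheaves on such a surface.

We do not prove that every symplectic variety has abelian intersection motive: Theorem \ref{thm_main} needs one example in each deformation class. In particular, for abelian surfaces Corollary \ref{cor_moduli} concerns $M_v$ and not its Albanese fibre. Factors with $b_2=3$ have no polarized deformations, and our method does not apply to them.

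\subsection{Absolute Hodge classes}
Motivated classes are absolute Hodge, and all Hodge classes in an abelian motive are motivated \cite[Proposition 2.5.1 and section 6]{A1}. We obtain a deformation principle in which the class is not required to remain Hodge along the way.

\begin{cor}\label{cor_abs}
In the setting of Theorem \ref{thm_main}, if a parallel transport of a motivated class on $X_1$ is a Hodge class on $X_2$, then it is motivated. For a variety $X$ as in Corollary \ref{cor_moduli}, all Hodge classes in the intersection cohomology of all powers of $X$ are absolute.
\end{cor}
\begin{proof}
The transported class is fixed by $\sfP$. Since $\sfP$ is a normal subgroup, its invariants form a submotive, and this submotive is abelian. The first claim follows. The second follows from Corollary \ref{cor_moduli} and the K\"unneth formula.
\end{proof}

\subsection{Organization of the paper}
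Section \ref{sec_mot} presents the motives of Theorem \ref{thm_main} as subquotients of the motives of certain smooth varieties. In section \ref{sec_ks} we determine how the Hodge structures of these varieties vary. Section \ref{sec_ex} treats the moduli spaces of sheaves. Section \ref{sec_def} contains a deformation principle over an analytic base, and section \ref{sec_symp} completes the proof.

\section{Andr\'e motives of singular varieties}\label{sec_mot}

\subsection{The motivic Galois group}
Cohomology has rational coefficients unless we indicate otherwise. Andr\'e motives over $\bbC$ form a semisimple Tannakian category with the Betti realization as a fibre functor \cite{A1}. We denote its Tannakian group by $\sfG$. Elements of $\sfG$ are points with values in an arbitrary $\bbQ$-algebra, which we omit from the notation. A motive is abelian exactly when the normal subgroup $\sfP\subset\sfG$ acts trivially on it. Tate twists do not change the action of $\sfP$, and we will ignore them.

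\subsection{Smooth models}
We fix a resolution functor $X\mapsto\tilde X$ for reduced complex spaces as in \cite[Theorem 3.45]{Ko}. It commutes with smooth morphisms. The map $\tilde X\to X$ is projective over compact subsets and is an isomorphism over $X^\reg$. The preimage $E$ of the singular locus is a simple normal crossing divisor.

Let $X$ be a compact variety. Denote by $E^{(j)}$ the disjoint union of the $j$-fold intersections of the components of $E$, with $E^{(0)}=\tilde X$. Define a semi-simplicial resolution $R_\bullet\to X$ by taking $R_0=\tilde X$, and letting $R_{j+1}$ be the functorial resolution of the reduced $(j+1)$-st term of the coskeleton of $R_{\leq j}$ over $X$, cf. \cite[6.2]{D2}. A \emph{smooth model} $p\colon Y\to X$ will mean a finite disjoint union of spaces $E^{(j)}$ and $R_j$. We write $T_X$ for the sheaf of derivations of $\OO_X$.

\begin{lem}\label{lem_model}
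Let $p\colon Y\to X$ be a smooth model.
\begin{enumerate}
\item There is a natural linear map $T_X\to p_*T_Y$, $\xi\mapsto\tilde\xi$, with $\tilde\xi(p^*f)=p^*\xi(f)$.
\item Let $\XX\to S$ be a locally trivial deformation of $X$ over a small ball. The corresponding models $Y_s$ of its fibres $X_s$ form a smooth proper family $\YY\to S$, and $\YY\to\XX$ is projective. The Kodaira--Spencer classes of $\YY$ are the lifts of those of $\XX$.
\end{enumerate}
\end{lem}
\begin{proof}
A vector field lifts uniquely to the functorial resolution, because its local flow does, and the lift is tangent to $E$; cf. \cite[section 4]{GKK}. Compatible vector fields also induce vector fields on fibre products and on reductions. This proves (1) by induction. For (2), apply the constructions to $\XX$. Over a product chart $U\times S'$ they give $p^{-1}(U)\times S'$, and the transition maps are the lifts of those of $\XX$.
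\end{proof}

\begin{lem}\label{lem_sub}
Each of the spaces $\IH^k(X)$, $\gr^W_wH^k(X)$, $\gr^W_wH^k(X^\reg)$, $H^k(\tilde X)$ of a compact K\"ahler variety has the form $N''/N'$, where $N'\subset N''\subset H^\bullet(Y)$ for some smooth model $Y$. The subspaces $N'$ and $N''$ are locally constant in locally trivial families. They are realizations of submotives when $X$ is projective.
\end{lem}
\begin{proof}
The weight graded pieces are the $E_2$-terms of the weight spectral sequences \cite{D1}, \cite{D2}. The $E_1$-terms are the cohomology groups of the $R_j$, respectively of the $E^{(j)}$. The differentials are alternating sums of pull-backs, respectively of Gysin maps. They are locally constant, and are morphisms of motives in the projective case.

For intersection cohomology take $Y=\tilde X$. By the decomposition theorem \cite{Sa}, $IC_X$ is the summand with dense support of the zeroth perverse cohomology sheaf of $Rp_*\bbQ[\dim X]$. This presents $\IH^\bullet(X)$ as a canonical summand in a graded piece of the perverse filtration on $H^\bullet(Y)$. In the projective case the filtration and the summand are motivic by \cite{dCM}. In a locally trivial family, the direct image of $\bbQ_\YY$ on $\XX$, its perverse truncations and the dense summand are locally pulled back from a fibre. Their proper direct images on the base are therefore locally constant.
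\end{proof}

These subquotients are the motives that appear in Theorem \ref{thm_main}.

\section{Symplectic varieties and the Kuga--Satake construction}\label{sec_ks}

\subsection{Primitive symplectic varieties}\label{sec_prim}
Let $X$ be primitive symplectic with symplectic form $\sigma$. We use the following results of Bakker and Lehn \cite[sections 2--5 and Theorem 1.2]{BL}.

The space $V=H^2(X)$ embeds into $H^2(\tilde X)$ and is a pure Hodge structure with $V^{2,0}=\bbC\sigma$ and $V^{0,2}=H^2(X,\OO_X)$. It carries the Beauville--Bogomolov--Fujiki form $q$, which has signature $(3,b_2-3)$ and is positive on K\"ahler classes. There is a universal locally trivial deformation $\XX\to S$ over a smooth germ of dimension $h^1(T_X)=b_2-2$, and its fibres are primitive symplectic. The period map $s\mapsto[\sigma_s]$ identifies $S$ with an open subset of
$$\{[x]\in\bbP(V_\bbC)\mid q(x)=0,\ q(x,\bar x)>0\}.$$
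In particular, the family is universal at every point near $0$. For $h\in V_\bbR$ put
$$S_h=\{s\in S\mid q(\sigma_s,h)=0\}.$$
If $h$ is rational and $q(h)>0$, then $X_s$ is projective for all $s\in S_h$.

Since $X$ is normal, the Poisson bracket of $\sigma$ is defined on $\OO_X$. We write $\xi_f=\{f,\cdot\}$. As $H^1(X,\OO_X)=0$, we have
$$H^1(X,\OO_X/\bbC)=\ker\big(H^2(X,\bbC)\to H^2(X,\OO_X)\big)=F^1V_\bbC.$$
So a class $u\in V^{1,1}$ is represented by a \v{C}ech cochain of holomorphic functions $f_{ij}$ with locally constant coboundary. For any smooth model, the Dolbeault class of $p^*u$ is, up to sign, the class of the cocycle $\{d\,p^*f_{ij}\}$. Let $u^\sharp\in H^1(X,T_X)$ be the class of $\{\xi_{f_{ij}}\}$.

\begin{lem}\label{lem_ham}
The map $V^{1,1}\to H^1(X,T_X)$, $u\mapsto u^\sharp$, is an isomorphism.
\end{lem}
\begin{proof}
The form $\sigma$ identifies $T_X$ with the sheaf of reflexive one-forms, which is the direct image of $\Omega^1_{\tilde X}$ \cite[section 2]{BL}. The resulting map $H^1(X,T_X)\to H^1(\tilde X,\Omega^1)$ sends $u^\sharp$ to the pull-back of $\pm u$. Hence our map is injective, and the two spaces have the same dimension.
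\end{proof}

\subsection{The derivative of the period map}
Assume now that $X$ is projective, and let $p\colon Y\to X$ be a smooth model. Put $H=H^\bullet(Y)$, so that $H_\bbC=\bigoplus H^b(Y,\Omega^a_Y)$. Let $Q_\bullet$ be the perverse filtration of $p$ on $H$. It consists of rational Hodge substructures \cite{Sa}. For $u\in V^{1,1}$, let $L_u$ be the cup product with $p^*u$. Let $\theta_u$ be the contraction with the lift of $u^\sharp$ to $H^1(Y,T_Y)$. By Lemma \ref{lem_model} and Griffiths' formula, $\theta_u$ is the Higgs field of the variation $H^\bullet(Y_s)$ in the direction $u^\sharp$.

The Poisson bivector usually has poles on $\tilde X$, so it does not act on differential forms there. We show that it does act on $\gr^QH_\bbC$.

\begin{prop}\label{prop_comm}
The operators $L_u$ and $\theta_u$ preserve $Q_\bullet$. There is an endomorphism $\Lambda$ of $\gr^QH_\bbC$ such that $\theta_u=[L_u,\Lambda]$ on $\gr^QH_\bbC$ for all $u\in V^{1,1}$.
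\end{prop}
\begin{proof}
We may treat the components of $Y$ separately. Embed $X$ into a projective space $\bbP$ and regard $p$ as a map to $\bbP$. All commutators below are graded.

{\it Step 1: a complex computing $H_\bbC$.} Consider the following sheaves of graded algebras on $Y$:
$$\KK=\Omega_Y^\bullet\otimes p^*\mathrm{Sym}\,T_\bbP,\qquad \CC=\KK\otimes p^*{\textstyle\bigwedge}T_\bbP.$$
Let $z_a$ be local coordinates on $\bbP$. We write $\eta_a$ for $\partial/\partial z_a$ in the symmetric algebra, $\epsilon_a$ for the same vector field in the exterior algebra, and $dz_a$ for $p^*dz_a$. Their degrees are $0$, $-1$ and $1$. The differentials of $\KK$ and $\CC$ are
$$D'=\sum_a\eta_a\,dz_a,\qquad D=D'+D'',\quad\text{where}\quad D''=\sum_a\eta_a\frac{\partial}{\partial\epsilon_a}.$$
Both complexes are direct sums of bounded complexes of vector bundles. For $\phi=\sum\epsilon_a\,dz_a$ we have $D=e^{-\phi}D''e^{\phi}$, and $D''$ is the differential of the Koszul resolution. Hence the augmentation $\CC\to(\Omega_Y^\bullet,0)$, which sends all $\eta_a$ and $\epsilon_a$ to zero, is a quasi-isomorphism. Thus $\bbH^\bullet(Y,\CC)=H_\bbC$.

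{\it Step 2: the filtration.} Represent $Rp_*\KK$ by the direct image $\KK'$ of the Godement resolution, taken summand by summand. It is a complex of $\OO_X$-modules, and operators on $\KK$ act on it functorially. Then $\KK'\otimes\bigwedge T_\bbP$ represents $Rp_*\CC$. We have subcomplexes and quotient maps
$$\CC_{\leq l}=\tau_{\leq l}\KK'\otimes{\textstyle\bigwedge}T_\bbP\ \longright\ \CC_l=\mathcal H^l(\KK')[-l]\otimes{\textstyle\bigwedge}T_\bbP,$$
where $\CC_l$ has the differential $D''$.

Up to shift, $\KK'$ is the associated graded of the filtered $\mathcal D$-module direct image
$$p_+\omega_Y=Rp_*\big(\Omega_Y^{\bullet+\dim Y}\otimes p^*\mathcal D_\bbP\big),$$
and tensoring with $\bigwedge T_\bbP$ gives its graded de Rham complex. By Saito's theorems \cite[Introduction and Th\'eor\`eme 5.3.1]{Sa}, this direct image is strict and splits, in the filtered derived category, into the sum of its cohomology modules. These modules underlie polarizable Hodge modules, so their direct images to a point are strict as well. It follows that, after renumbering $Q_\bullet$, the map $\bbH^\bullet(\CC_{\leq l})\to H_\bbC$ is injective with image $Q_l$, and the quotient map identifies $\bbH^\bullet(\CC_l)$ with $Q_l/Q_{l-1}$.

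A cocycle in the total \v{C}ech complex of local operators on $\CC$, for an open cover of $X$, acts on $H_\bbC$. Cohomologous cocycles act in the same way. Suppose that the components of a cocycle are sums of operators $A\otimes b$, where $b$ is a linear endomorphism of $\bigwedge T_\bbP|_X$ and $A$ is an $\OO_Y$-linear operator on $\KK$ of one of two kinds:
\begin{itemize}
\item[(a)] $A$ has degree zero and commutes with $D'$;
\item[(b)] $A$ has degree $-1$.
\end{itemize}
Such operators preserve $\CC_{\leq l}$ and descend to $\CC_l$, those of kind (b) descending to zero. So the cocycle preserves $Q_\bullet$, and its action on $\gr^Q_l$ can be computed on $\CC_l$.

{\it Step 3: the operator $\theta_u$.} For a local vector field $\xi$ on $X$, put $\eta(\xi)=\sum\xi(z_a)\eta_a$ and $\epsilon(\xi)=\sum\xi(z_a)\epsilon_a$. Let $\iota_{\tilde\xi}$ be the contraction of forms on $Y$ with $\tilde\xi$. Then
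\begin{equation}\label{eqn_homotopy}
[D',\iota_{\tilde\xi}]=\eta(\xi)=[D'',\epsilon(\xi)].
\end{equation}
Therefore $\iota_{\tilde\xi}-\epsilon(\xi)$ is a chain endomorphism of $\CC$ of degree $-1$. It depends linearly on $\xi$, and the augmentation intertwines it with $\iota_{\tilde\xi}$. Taking $\xi=\xi_{f_{ij}}$, we get a cocycle that represents $\theta_u$. Its term $\iota_{\tilde\xi}$ is of kind (b). Thus $\theta_u$ preserves $Q_\bullet$, and on $\CC_l$ it is represented, up to an overall sign, by
\begin{equation}\label{eqn_theta}
\{\epsilon(\xi_{f_{ij}})\}.
\end{equation}

{\it Step 4: the operator $L_u$.} After refining the cover, extend the $f_{ij}$ to holomorphic functions on open subsets of $\bbP$. The functions $g_{ijk}=f_{ij}+f_{jk}-f_{ik}$ are locally constant on $X$. For a local function $f$ on $\bbP$, define
$$I_f=\sum_a\frac{\partial f}{\partial z_a}\frac{\partial}{\partial\epsilon_a},\qquad B_f=\sum_a\frac{\partial f}{\partial z_a}\frac{\partial}{\partial\eta_a}.$$
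Then $[B_f,D']$ is the multiplication by $d\,p^*f$, and $[B_f,D'']=I_f$. The multiplications by $d\,p^*f_{ij}$ form a cocycle that represents $\pm L_u$. Subtracting the total coboundary of $\pm\{B_{f_{ij}}\}$, we see that $L_u$ is also represented by a cocycle with the two components
\begin{equation}\label{eqn_L}
\pm\{I_{f_{ij}}\},\qquad\pm\{B_{g_{ijk}}\}.
\end{equation}
Since $d\,p^*g_{ijk}=0$, the operator $B_{g_{ijk}}$ commutes with $D'$. So both components are of kind (a), and (\ref{eqn_L}) computes $L_u$ on $\CC_l$.

{\it Step 5: the operator $\Lambda$.} The expression
$$\pi=\tfrac12\sum_{a,b}\{z_a,z_b\}\,\epsilon_a\epsilon_b$$
is a global section of $\bigwedge^2T_\bbP|_X$. It acts by multiplication on $\CC_l$, and
$$[D'',\pi]=-\sum_b\eta(\xi_{z_b})\,\epsilon_b.$$
By (\ref{eqn_homotopy}), each $\eta(\xi_{z_b})$ is null-homotopic on $\KK$, so it acts as zero on $\mathcal H^l(\KK')$. Hence $\pi$ is a chain endomorphism of $\CC_l$. Finally,
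$$[I_f,\pi]=\epsilon(\xi_f),\qquad [B_{g_{ijk}},\pi]=0.$$
So the commutator of (\ref{eqn_L}) with $\pi$ is (\ref{eqn_theta}), up to an overall sign. We take for $\Lambda$ the map induced by $\pm\pi$.
\end{proof}

\subsection{The Kuga--Satake construction in families}\label{sec_fam}
Let $\XX\to S$ be the universal locally trivial deformation of a primitive symplectic variety with $b_2\geq4$, and let $\YY\to S$ be a family of smooth models. We identify all the groups $H^k(Y_s)$ with one space $H^k$, and put $H=\bigoplus H^k$. Let $h\in V$ satisfy $q(h)>0$, and let $\Delta\subset S_h$ be a small open ball over which $\YY$ is projective.

The \emph{Weil derivation} of a Hodge structure is the operator that acts on the $(a,b)$-part as $\sqrt{-1}(a-b)$. Put $V_h=h^\perp\subset V$, and let $C$ be the even Clifford algebra of $V_h$. It is a faithful self-dual representation of $\mathrm{Spin}(V_h)$. For $s\in\Delta$, the Weil derivation of $V_h$ lies in $\frso(V_h)_\bbR$, and its action on $C$ is the Weil derivation of a Hodge structure of weight one. These structures are the first cohomology groups of a polarized family of abelian varieties $A_s$, $s\in\Delta$, the Kuga--Satake family \cite{D3}.

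\begin{prop}\label{prop_ks}
There is a rational action of $\frso(V_h)$ on $H^k$ with the following property. For every $m\geq0$, the subspace
$$W_m=\Hom_{\frso(V_h)}(C^{\otimes m},H^k)\subset\Hom\big(H^1(A_s)^{\otimes m},H^k(Y_s)\big)$$
is a Hodge substructure whose Hodge decomposition does not depend on $s\in\Delta$. The images of the elements of all the $W_m$ span $H^k$.
\end{prop}
\begin{proof}
Let $\frg$ be the Lie algebra of the generic Mumford--Tate group of the polarizable variation $V\oplus H$ over $\Delta$. It is reductive, and $\frg_\bbR$ contains the Weil derivation $w_s$ for every $s$. The ball $\Delta$ is open in the period domain of $V_h$, and $\dim V_h\geq3$. So the image of $[\frg,\frg]$ in $\mathrm{End}(V)$ is $\frso(V_h)$. We obtain a decomposition into ideals defined over $\bbQ$,
$$\frg=\mathfrak z\oplus\frs\oplus\frn,$$
where $\mathfrak z$ is the centre, $\frs$ maps isomorphically onto $\frso(V_h)$, and $\frn$ is semisimple and acts trivially on $V$.

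Let $\theta$ be the Higgs field at $s$ in some holomorphic tangent direction. The derivative of $w_s$ in that direction is $[\theta,w_s]=2\sqrt{-1}\,\theta$. This shows first that $\theta\in\frg_\bbC$, and then that $\theta\in\frs_\bbC\oplus\frn_\bbC$. We claim that $\theta\in\frs_\bbC$.

By continuity we may assume that $s$ is Hodge generic. Then $\frg$ preserves the perverse filtration $Q_\bullet$ of $Y_s\to X_s$. The cup product $V\otimes H\to H$ is $\frg$-equivariant, so $\frn$ commutes with all the $L_u$. The variety $X_s$ is projective, and Lemma \ref{lem_ham} shows that $\theta|_H=\theta_u$ for some $u$. For every $n\in\frn$, Proposition \ref{prop_comm} now gives
$$\tr_H(n\theta)=\tr_{\gr^QH}\big(n[L_u,\Lambda]\big)=\tr_{\gr^QH}[L_u,n\Lambda]=0.$$
The ideals $\frs$ and $\frn$ are orthogonal for the trace form of $H$, because they commute and $\frs=[\frs,\frs]$. This form is non-degenerate on $\frn$, because $\frn$ is semisimple and acts faithfully on $H$. The claim follows.

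Since $w_s$ is real, we conclude that $w_s=w_s^\frs+w'$, where $w_s^\frs\in\frs_\bbR$ and the element $w'\in(\mathfrak z\oplus\frn)_\bbR$ does not depend on $s$. On $V_h$ the element $w'$ is traceless and commutes with $\frso(V_h)$, so it vanishes there. Thus $w_s^\frs$ is the Weil derivation of $V_h$.

Let $\frso(V_h)$ act on $H^k$ through $\frs$. The Weil derivation of $\Hom(C^{\otimes m},H^k)$ sends $\varphi\in W_m$ to
$$w_s\circ\varphi-\varphi\circ w_s^\frs=w'\circ\varphi.$$
This lies in $W_m\otimes\bbR$ and is independent of $s$, which proves the first assertion. The group $\mathrm{Spin}(V_h)$ is simply connected and $C$ is faithful and self-dual. So every irreducible representation of $\frso(V_h)$ is a quotient of some $C^{\otimes m}$, and the second assertion follows.
\end{proof}

\section{Moduli spaces of sheaves on K3 and abelian surfaces}\label{sec_ex}

Let $\Sigma$ and $v=kw$ be as in Corollary \ref{cor_moduli}, with $w^2=2m$. Mukai vectors and generic polarizations are understood as in \cite{PR1}. We recall the following facts from \cite{KLS}, \cite{PR1} and \cite{PR2}.

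The space $M_v$ is a normal projective variety of dimension $v^2+2$. Its stable locus $M_v^s$ is smooth and dense. For a K3 surface, $M_v$ is primitive symplectic with $b_2=23$. For an abelian surface, $M_v$ has a finite \'etale cover $\Sigma\times\Sigma^\vee\times K_v$, where the Albanese fibre $K_v$ is primitive symplectic with $b_2=7$. In either case, the moduli spaces with given $k$ and $m$ are connected by locally trivial families of such moduli spaces.

\begin{prop}\label{prop_moduli}
Suppose that $\mathrm{NS}(\Sigma)$ is generated by an ample class $h$ with $h^2=2m$. Let $w=(r,h,0)$ with $r>mk+1$. Then $\bfIH^\bullet(M_v)$ is abelian.
\end{prop}

The proof uses the Hecke correspondence at one point, as in the work of Nakajima \cite{Na} and Baranovsky \cite{Ba}.

\begin{proof}
A slope stable torsion-free sheaf of the same slope as $v$ and of rank at most $kr$ has Mukai vector $(jr,jh,t)$ with $1\leq j\leq k$. Its square $2mj^2-2jrt$ is at least $-2$, so $t\leq0$. Applying this to the double dual, we see that the sheaf is locally free if $t=0$. Hence the slope Jordan--H\"older factors of a semistable sheaf with vector $v$ are locally free, and their vectors are multiples of $w$. In particular, all semistable sheaves with vector $v$ are locally free, and their slope and Gieseker Jordan--H\"older factors agree.

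The vector $v'=(kr,kh,-1)$ is primitive. So $M'=M_{v'}$ is a smooth projective holomorphic symplectic manifold. Its motive is generated by that of $\Sigma$ \cite[Theorem 0.1]{Bu}, and is therefore abelian by \cite[Theorem 7.1]{A1}.

Put $Z=M_v\times\Sigma$, $Z^\circ=M_v^s\times\Sigma$, $\tilde Z=\tilde M_v\times\Sigma$ and $c=kr-1$. Then $\dim M'=\dim Z+2c$. The triples consisting of a stable bundle $G\in M_v^s$, a point $x\in\Sigma$ and a quotient $G\to\bbC_x$ form a $\bbP^c$-bundle $\Gamma^\circ\to Z^\circ$. Taking the kernel $F$ of the quotient embeds $\Gamma^\circ$ into $M'$, because $G$ is recovered as the reflexive hull of $F$, also in families. Let $\Gamma$ be the closure of $\Gamma^\circ$ in $\tilde Z\times M'$.

We claim that for $(z,F)\in\Gamma$, the image $(G,x)$ of $z$ in $Z$ is determined by $F$. Approach $(z,F)$ by an arc whose generic point lies in $\Gamma^\circ$. After a finite base change, the bundle extends over the arc to a family of semistable, hence locally free, sheaves. The point and the quotient extend as well. The special fibre $F'$ of the kernel is slope semistable, and $F$ and $F'$ are two limits of the same family. On an abelian surface we twist both families by a family of degree zero line bundles to make the determinant constant. Then $F$ and $F'$ define the same point of the projective moduli space of slope semistable sheaves \cite[section 8.2]{HL}. By \cite[Theorem 8.2.11]{HL}, their associated graded sheaves have the same double dual and the same zero-cycle of singularities. For $F'$ these are the polystable bundle $G$ and the point $x$. This proves the claim.

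It follows that the composition of correspondences $e={}^t\Gamma\circ\Gamma$ is represented by a cycle of dimension $\dim Z$ supported on $\tilde Z\times_Z\tilde Z$. Let us compute it over $Z^\circ$. The symplectic form of $M'$ restricts to a form on $\Gamma^\circ$ that is pulled back from $Z^\circ$. Since $\Gamma^\circ$ has codimension $c$, its normal bundle is therefore the relative cotangent bundle of $\Gamma^\circ\to Z^\circ$. By the self-intersection formula, over $Z^\circ$ the cycle $e$ is $(-1)^c(c+1)$ times the diagonal.

Being a correspondence over $Z$, the cycle $e$ acts on the derived direct image of $\bbQ_{\tilde Z}$ on $Z$. Its action on the simple perverse constituent $IC_Z$ is determined over $Z^\circ$. So $e$ acts on the subquotient $\IH^\bullet(Z)$ of $H^\bullet(\tilde Z)$ as the non-zero scalar $(-1)^c(c+1)$. Hence $\bfIH^\bullet(Z)$ is a subquotient of the image of $e$. This image is abelian, because $e$ factors through the motive of $M'$. Finally, $\bfIH^\bullet(M_v)$ is a K\"unneth summand of $\bfIH^\bullet(Z)$.
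\end{proof}

\section{Deformation principle}\label{sec_def}

Andr\'e's deformation principle \cite[Theorem 0.5]{A1} requires an algebraic base. We need a version over a small ball. Its proof combines Andr\'e's argument with the theorem of Cattani, Deligne and Kaplan \cite[Theorem 1.1]{CDK}: for a polarizable integral variation of Hodge structure of weight zero on a smooth algebraic variety, every connected component of the locus of Hodge classes is algebraic and finite over that variety.

\begin{prop}\label{prop_def}
Let $\ZZ\to\Delta$ be a smooth projective family over a ball, and identify the groups $H^k(Z_s)$ by parallel transport. Let $W\subset H^k(Z_s)$ be a rational Hodge substructure whose Hodge decomposition is independent of $s$. For $g\in\sfG$, denote by $g_s$ its action on $H^k(Z_s)$. Then $g_sx$ is independent of $s$ for every $x\in W$.
\end{prop}
\begin{proof}
The statement is local on $\Delta$. Using a Hilbert scheme, we may assume that $\ZZ$ is the pull-back of a smooth projective algebraic family $f\colon\ZZ_B\to B$ under a holomorphic map $\mu\colon\Delta\to B$, with $B$ quasi-projective. Replace $B$ by the Zariski closure of $\mu(\Delta)$, which is irreducible. Choose a resolution $B_1\to B$. The map $\mu$ lifts to $B_1$ over the complement $\Delta^\circ$ of a proper closed analytic subset of $\Delta$.

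The inclusion $W\subset H^k(Z_s)$ is a flat Hodge section over $\Delta^\circ$ of the variation $\Hom(W,R^kf_*\bbQ)$. After clearing denominators, it lifts the map $\Delta^\circ\to B_1$ to the locus of Hodge classes. Let $B'$ be a resolution of the Zariski closure of the image of this lift. It is smooth, connected and quasi-projective, and $B'\to B$ is proper. After removing a further proper analytic subset from $\Delta^\circ$, we have a lift $\mu'\colon\Delta^\circ\to B'$. The set $\Delta^\circ$ is still connected and dense. By construction, every $x\in W$ is the pull-back of a global section of the local system on $B'$.

Let $\bar\ZZ$ be a smooth projective compactification of $\ZZ_B\times_BB'$. By the theorem of the fixed part \cite[Th\'eor\`eme 4.1.1]{D1}, that global section comes from a class $\bar x\in H^k(\bar\ZZ)$. Restriction to a fibre is a morphism of motives, so for $s\in\Delta^\circ$ we have
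$$g_sx=(g\bar x)|_{Z_{\mu'(s)}}.$$
The right-hand side is locally constant. Thus $g_sx$ has a single value $y$ on $\Delta^\circ$.

Let $s\in\Delta$ be arbitrary. By properness, there is a sequence $s_j\to s$ in $\Delta^\circ$ such that $\mu'(s_j)$ converges to a point $b\in B'$. On $\Delta\times_BB'$, the flat sections defined by $x$ and $\bar x$ agree at the points $(s_j,\mu'(s_j))$. So do the flat sections defined by $y$ and $g\bar x$. Both equalities then hold at $(s,b)$, and hence $g_sx=y$.
\end{proof}

\section{Motives of symplectic varieties}\label{sec_symp}

\subsection{Projective fibres in a universal deformation}
Let $X$ be primitive symplectic with $b_2\geq4$, not necessarily projective. Let $\XX\to S$, $\YY\to S$ and $H$ be as in section \ref{sec_fam}. Fix the class $\lambda\in H^2$ of a line bundle on $\YY$ that is ample over $\XX$. When $X_s$ is projective, denote by $a_s$ the representation of $\sfP$ on $H$ given by the motive of $Y_s$.

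\begin{lem}\label{lem_pol}
Let $h\in V$ satisfy $q(h)>0$, and let $s_0\in S_h$ be a point where $p^*h+\lambda$ is a K\"ahler class on $Y_{s_0}$. Then $a_s$ is constant in a neighbourhood of $s_0$ in $S_h$.
\end{lem}
\begin{proof}
The rational class $p^*h+\lambda$ has type $(1,1)$ along $S_h$. So $\YY$ is projective over a small ball $\Delta\subset S_h$ around $s_0$. We use the notation of Proposition \ref{prop_ks}. The space $\Hom(H^1(A_s)^{\otimes m},H^k(Y_s))$ is a K\"unneth summand in the cohomology of $A_s^m\times Y_s$. An element $g\in\sfP$ acts trivially on $H^1(A_s)$, so it sends $\varphi\in W_m$ to $a_s(g)\circ\varphi$. By Proposition \ref{prop_def}, this composition does not depend on $s$. The images of all such $\varphi$ span $H^k$, so $a_s(g)$ does not depend on $s$ either.
\end{proof}

As in \cite{S1}, we change the polarization at a point where two divisors $S_h$ meet. In our argument this can be done locally.

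\begin{prop}\label{prop_local}
There is a neighbourhood $S'$ of $0\in S$ in which $a_s$ is the same for all $s$ with $X_s$ projective.
\end{prop}
\begin{proof}
Choose a K\"ahler class $\kappa_1$ on $X$, scaled so that $p^*\kappa_1+\lambda$ is K\"ahler on $Y$. Since $h^{1,1}(X)\geq2$, there is a real $(1,1)$-class $\kappa_2$, not proportional to $\kappa_1$, which is so close to it that $q(\kappa_2)>0$ and $p^*\kappa_2+\lambda$ is K\"ahler.

Choose the forms $\sigma_s$ holomorphically in $s$. By the local Torelli theorem, the functions $x_j(s)=q(\sigma_s,\kappa_j)$, $j=1,2$, are part of a coordinate system at $0$. Replace $S$ by a small, relatively compact polydisc in these coordinates. We can then find open neighbourhoods $U_j\subset V_\bbR$ of $\kappa_j$ with the following properties:
\begin{enumerate}
\item for $h\in U_j$ we have $q(h)>0$, and $p^*h+\lambda$ is K\"ahler on $Y_s$ for all $s\in S_h$;
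\item for $h\in U_j$ the divisor $S_h$ is connected;
\item for $h_1\in U_1$ and $h_2\in U_2$ the divisors $S_{h_1}$ and $S_{h_2}$ meet.
\end{enumerate}
Indeed, (1) is the openness of the K\"ahler condition in the smooth family $\YY$. For $h$ close to $\kappa_j$, the function $q(\sigma_s,h)$ is uniformly close to $x_j$. So $S_h$ is a graph over the hyperplane $x_j=0$, which gives (2). These two hyperplanes meet transversally, which gives (3).

By (1), (2) and Lemma \ref{lem_pol}, $a_s$ is constant on $S_h$ for every rational $h\in U_1\cup U_2$. By (3), it has the same value $a$ on all these divisors.

Let $S'$ be the set of those $s\in S$ for which $H^{1,1}(X_s,\bbR)$ meets $U_1$. It is an open neighbourhood of $0$. Suppose that $s\in S'$ and that $X_s$ is projective. Choose an ample class $h'$ on $X_s$ such that $p^*h'+\lambda$ is ample on $Y_s$. The points whose period plane $\langle\mathrm{Re}\,\sigma,\mathrm{Im}\,\sigma\rangle$ is defined over $\bbQ$ are dense in $S_{h'}$. By Lemma \ref{lem_pol}, there is such a point $t\in S'\cap S_{h'}$ with $a_t=a_s$. The space $H^{1,1}(X_t,\bbR)$ is defined over $\bbQ$ and meets $U_1$, so it contains a rational class $h\in U_1$. Then $t\in S_h$, and $a_s=a_t=a$.
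\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}\label{sec_thm}
We will define an action of $\sfP$ on the relevant cohomology of every fibre, projective or not. We will check that it is the motivic action for projective fibres, and that it is locally constant in locally trivial families. This proves the theorem. It is enough to check local constancy over smooth bases, since any two points of a connected complex space are joined by a chain of holomorphic discs.

{\it Case 1: $X$ is primitive with $b_2\geq4$.} Projective fibres are dense in $S$, because a fibre with rational period plane is projective. We let $\sfP$ act on $H^\bullet(Y)$ through the common value of the $a_s$ in Proposition \ref{prop_local}. If $X$ is projective, this is $a_0$. The family is universal at every point near $0$, so the same definition gives the same action for all nearby fibres. By universality, the action is locally constant in every locally trivial family.

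The subspaces $N'\subset N''$ of Lemma \ref{lem_sub} are locally constant, and they are $\sfP$-stable at projective points. Hence we get locally constant actions on all the subquotients listed there. This proves part (2), and part (1) for primitive varieties.

{\it Case 2: $X$ is a product (\ref{eqn_cover}).} We let $\sfP$ act on
$$\IH^\bullet(X)=H^\bullet(T)\otimes\IH^\bullet(Z_1)\otimes\dots\otimes\IH^\bullet(Z_r)$$
trivially on the first factor and as in Case 1 on the others. If $X$ is projective, then so are all the factors, and this is the motivic action.

We have $H^1(Z_i,\OO_{Z_i})=0$. Also $H^0(Z_i,T_{Z_i})\simeq H^0(\tilde Z_i,\Omega^1)=0$, since $Z_i$ has rational singularities. By the K\"unneth formula, $H^1(X,T_X)$ is the direct sum of the corresponding groups of the factors. The product of the Kuranishi families of the factors thus has a smooth base and a bijective Kodaira--Spencer map. It is therefore the locally trivial Kuranishi family of $X$. So every small locally trivial deformation of $X$ is a product of deformations of the factors. By Case 1, the action defined by these product decompositions is locally constant.

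{\it Case 3: $X$ is any variety of symplectic type.} Choose a cover $\gamma\colon\hat X\to X$ together with a decomposition (\ref{eqn_cover}). Since $IC_X$ is a summand of $\gamma_*IC_{\hat X}$, we have an inclusion
\begin{equation}\label{eqn_incl}
\IH^\bullet(X)\subset\IH^\bullet(\hat X).
\end{equation}
For projective $X$ it is a morphism of motives, because it is induced by the pull-back along a morphism of resolutions covering $\gamma$.

Let $\XX\to\Delta$ be a locally trivial deformation of $X$ over a small ball. The smooth loci of the fibres form a topological fibre bundle, since they are the complement of a relative normal crossing divisor in the simultaneous resolution. So the \'etale cover of $X^\reg$ extends over $\Delta$. By the Grauert--Remmert theorem it extends uniquely to a finite normal cover $\hat\XX\to\XX$. By uniqueness, over a product chart $U\times\Delta'$ with $\Delta'$ a ball this cover is again a product with $\Delta'$. Thus $\hat\XX$ is a locally trivial deformation of $\hat X$, and (\ref{eqn_incl}) is locally constant. Near the origin, Case 2 applies to $\hat\XX$.

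The variety $X$ is log terminal with torsion canonical class. By \cite[Theorem B]{BGL}, it has a locally trivial deformation over a smooth base in which projective fibres are dense. Apply the previous paragraph to this deformation. We find that the subspace (\ref{eqn_incl}) is $\sfP$-stable, and that the action on it agrees with the motivic action on $\IH^\bullet(X_s)$ for all projective fibres sufficiently close to $X$. In particular, this action depends neither on $\gamma$ nor on the decomposition of $\hat X$. If $X$ is projective, it is the motivic action. Finally, the previous paragraph, applied to an arbitrary locally trivial family, shows that the action is locally constant. This proves part (1). \qed

\end{document}
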